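\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbf R}
\newcommand{\mmt}[3]{\langle #1,#2,#3\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathsf T}

\title{A Computer-Free Lower Bound of 21 for\\
$3\times3$ Matrix Multiplication over $\mathbb{F}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of Wang's theorem that
  $3\times3$ matrix multiplication over $\mathbb{F}_2$ has rank at least
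  $21$. The proof uses only linear algebra and counting. A hypothetical
  $20$-term decomposition encodes matrices as binary words of length $20$,
  and we consider a rank-one matrix whose word has the least even weight.
  By Sylvester's rank inequality, the terms outside its support suffice
  to compute a large restriction of the multiplication. An elementary
  bound for matrices with two rows then forces the weight to be $12$,
  and a parity count excludes that value.
\end{abstract}

\section{Introduction}\label{sec:intro}

The rank $\R_{\F}(\mmt{l}{m}{n})$ counts the products needed by a
bilinear algorithm over $\F$ that multiplies matrices of sizes $l\times m$
and $m\times n$. For $3\times3$ matrices over $\F_2$, large computations
have recently raised the lower bound from $19$ to the exact value $23$.
This paper shows that the bound $21$ can be proved by hand in a few pages.

\subsection{Previous work}
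Hopcroft and Kerr~\cite{hk} showed that $\mmt{2}{2}{3}$ and
$\mmt{2}{3}{3}$ have ranks $11$ and $15$ over $\F_2$. For
$\mmt{3}{3}{3}$ over any field, Laderman~\cite{laderman} proved the upper
bound $23$ and Bl\"aser~\cite{blaser} the lower bound $19$.

Over $\F_2$, Wang obtained the lower bounds $20$~\cite{wang20} and
$21$~\cite{wang21}. The second proof follows a strategy of
D'Ambrosio~\cite{dambrosio}. It requires a table of rank bounds for $496$
orbits of restrictions, verified in about eight hours on $32$ cores, and
a search with more than fifteen million nodes. Tahir~\cite{tahir} derived
the same bound from restriction bounds by branch and bound. Yang et
al.~\cite{yang} replaced the final search by an algebraic argument and
formalized their proof in Lean. That argument rests on eight integer
branch certificates involving $5{,}917$ constraints.

Rudich and Rousseau~\cite{rr} then reached $22$, and
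Tomar~\cite{tomar} showed that the rank over $\F_2$ is $23$; see
also~\cite{optimal}. All these improvements on Bl\"aser's bound are
computer-assisted. Perminov~\cite{perminov} also quotes a lower bound of
$21$ in characteristic zero. We have not seen the work cited there and
make no comparison with it.

\subsection{Our results}
We give a new proof of the main theorem of~\cite{wang21}.
\begin{theorem}[Wang]\label{thm:main}
  $\R_{\F_2}(\mmt{3}{3}{3})\ge21$.
\end{theorem}
The proof uses no computation and assumes no earlier bound on tensor rank.

\paragraph{The method.}
Suppose that $\tr(XYZ)$ is a sum of $20$ products of linear forms, and
that a rank-one matrix $Z$ is seen by exactly $w$ of them. Sylvester's
inequality yields a space of matrices $X$, or of matrices $Y$, that has
dimension $d\ge(15-w)/2$ and is seen by none of these $w$ terms. Up to
symmetry its matrices have a zero row, and for $d\ge3$ multiplication by
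such a space needs $2d+3$ terms. Outside a degenerate case, substitution
accounts for two more. The total is $w+2d+5\ge20$, and it is at least $21$
when $w$ is even. Over $\F_2$ there is always a rank-one matrix with even
$w\le12$. Taking the least even $w$ lets us dispose of both the degenerate
case and the value $w=12$.

\paragraph{What is inherited, and what is added.}
Reading a bilinear algorithm as a linear code goes back to Brockett and
Dobkin~\cite{bd}; Bshouty~\cite{bshouty} and Shpilka~\cite{shpilka}
applied it to matrix multiplication. Substitution is
classical~\cite{bcs}. So are rank inequalities of Sylvester's type for the
slices of a decomposition~\cite{kruskal}, and the division of the terms
between different inputs~\cite{as,blaser}. The capacity
inequality~\eqref{eq:capacity} and the study of tight restrictions appear
in~\cite{dambrosio,wang21}. The values in Proposition~\ref{prop:two-row}
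are also known: they include the two bounds of Hopcroft and Kerr, and all
of them follow from Wang's table.

Our additions are the argument on the least even weight, which makes
these few values sufficient, and a short direct proof of the values.

\paragraph{Reading the paper.}
Section~\ref{sec:main} deduces the theorem from
Proposition~\ref{prop:two-row}, and Section~\ref{sec:two-row} proves that
proposition. Section~\ref{sec:limits} comments on the scope of the method.

\section{Proof of \texorpdfstring{$\R_{\F_2}(\mmt{3}{3}{3})\ge21$}{the lower bound 21}}\label{sec:main}

\subsection{A support constrains the other two inputs}

All spaces are over $\F_2$. Let $A,B,C$ be three copies of
$\F_2^{3\times3}$, with matrix units $E_{ij}$. We regard the
multiplication tensor as the trilinear form $T(X,Y,Z)=\tr(XYZ)$ on
$A\times B\times C$, and write $T_S$ for its restriction to
$S\times B\times C$. The rank $\R$ of a trilinear form is the least number
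of products of three linear forms, one in each input, that sum to it.
The form $T$ is invariant under cyclic shifts of its inputs, under the
transposition $(X,Y,Z)\mapsto(Y^{\T},X^{\T},Z^{\T})$, and under the changes
of bases
\[
  (X,Y,Z)\mapsto(G_1XG_2^{-1},\,G_2YG_3^{-1},\,G_3ZG_1^{-1}).
\]

Assume for a contradiction that
\begin{equation}\label{eq:decomp}
  \tr(XYZ)=\sum_{s=1}^{20}a_s(X)\,b_s(Y)\,c_s(Z).
\end{equation}
Zero terms are allowed, so this covers shorter decompositions too.
The \emph{support} of $X\in A$ is $\supp X=\{s:a_s(X)=1\}$, and its
\emph{weight} is $\wt X=|\supp X|$. The support of a subspace is the union
of the supports of its elements. For a set $I$ of indices, define the
subspace
\[
  A_I=\{X\in A:\supp X\subseteq I\}.
\]
We use the same notation in $B$ and $C$, with $b_s$ and $c_s$ in place of
$a_s$.

If $X\in A$ and $Y\in B$ have disjoint supports, then $\tr(XYZ)=0$ for all
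$Z$, and so $XY=0$. By cyclic symmetry,
\begin{equation}\label{eq:disjoint}
  A_IB_J=B_IC_J=C_IA_J=0\qquad\text{whenever }I\cap J=\varnothing.
\end{equation}

A \emph{pencil} is a two-dimensional subspace. A nonzero linear form on a
pencil $L$ takes the value $1$ exactly twice. Hence
\begin{equation}\label{eq:pencil}
  \sum_{X\in L\setminus0}\wt X=2\,|\supp L|.
\end{equation}
In particular, one of the three nonzero elements of $L$ has even weight.

\begin{lemma}[slice inequality]\label{lem:slice}
  Let $Z\in C$ have matrix rank $\rho$, and let $Q$ be the complement of
  its support. Then $\wt Z\ge3\rho$ and
  \[
    \dim A_Q+\dim B_Q\ge18-3\rho-\wt Z.
  \]
  If $\wt Z=3\rho$, then $A_Q=\{X:ZX=0\}$. The same statements hold after
  a cyclic shift of $A,B,C$.
\end{lemma}
\begin{proof}
  The bilinear form $(X,Y)\mapsto\tr(ZXY)$ has left kernel $\{X:ZX=0\}$,
  of dimension $9-3\rho$, so its rank is $3\rho$. By~\eqref{eq:decomp} its
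  matrix is $U^{\T}V$, where the rows of $U$ and $V$ are the $a_s$ and
  $b_s$ with $s\in\supp Z$. Thus $\wt Z\ge3\rho$. The kernels of $U$ and
  $V$ are $A_Q$ and $B_Q$, and Sylvester's rank inequality gives
  \[
    3\rho\ge\rank U+\rank V-\wt Z=18-\dim A_Q-\dim B_Q-\wt Z.
  \]
  If $U$ has only $3\rho$ rows, then $\dim A_Q\ge9-3\rho$, so $A_Q$ is the
  whole left kernel.
\end{proof}

\subsection{Two facts about restrictions}

Let $F$ be a trilinear form and $K$ a subspace of its third input space.
We say that $F$ \emph{vanishes on $K$} if $F(\cdot,\cdot,Z)=0$ for all
$Z\in K$, and is \emph{nondegenerate on $K$} if $F(\cdot,\cdot,Z)\ne0$ for
all nonzero $Z\in K$. These definitions and the next lemma apply equally
to the other two inputs.

\begin{lemma}[substitution]\label{lem:sub}
  Suppose that $F$ has an $n$-term decomposition. Let $K_0$ be the common
  kernel in $K$ of its third factors, and put $k=\dim K-\dim K_0$. There is
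  a linear map $\varphi$ with values in $K$ such that
  $F(X,Y,Z+\varphi(Z))$ has rank at most $n-k$. In particular:
  \begin{enumerate}
    \item if $F$ vanishes on $K$, then $\R(F)\le n-k$;
    \item if $F$ is nondegenerate on $K$, then $k=\dim K$, and so
      $n\ge\dim K$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Some $k$ third factors are linearly independent on $K$. Choose
  $\varphi(Z)\in K$, linearly in $Z$, so that each of them has the same
  value at $\varphi(Z)$ as at $Z$. The substitution kills these $k$ terms.
  In the first case it leaves $F$ unchanged, and in the second case
  $K_0=0$.
\end{proof}

\begin{proposition}[two-row bound]\label{prop:two-row}
  Let $S\subseteq A$ be a subspace of dimension $d\ge3$ whose matrices have
  zero first row. Then $\R(T_S)\ge2d+3$.
\end{proposition}

The proof, which is independent of~\eqref{eq:decomp}, is in
Section~\ref{sec:two-row}.

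\subsection{The least even weight is twelve}

Let $w$ be the least even weight of a rank-one matrix in any of $A,B,C$.
It exists by~\eqref{eq:pencil}, applied to $\spn\{E_{11},E_{12}\}$, and
$w\ge4$ by Lemma~\ref{lem:slice}.

Call a three-dimensional subspace of $A$, $B$ or $C$ a \emph{block} if all
its nonzero elements have rank one. The parity of the weight is a linear
function, so every block contains a pencil whose weights are all even.
Applying~\eqref{eq:pencil} to that pencil gives
\begin{equation}\label{eq:block}
  |\supp H|\ge\tfrac32w\qquad\text{for every block }H.
\end{equation}
There are only $20$ indices and $w$ is even, so $w\le12$.

\begin{proposition}[least even weight]\label{prop:twelve}
  We have $w=12$.
\end{proposition}
\begin{proof}
  Suppose that $w\le10$. By cyclic symmetry, a rank-one matrix of weight
  $w$ lies in $C$. Let $P$ be its support and $Q$ the complement, and put
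  $\alpha=\dim A_Q$ and $\beta=\dim B_Q$. After a transposition and a
  change of bases, we may assume that $\alpha\ge\beta$ and that the matrix
  is $E_{11}$. Lemma~\ref{lem:slice} gives $\alpha+\beta\ge15-w$. Since $w$
  is even, $\alpha\ge8-w/2\ge3$.

  By~\eqref{eq:disjoint} we have $E_{11}A_Q=0$, so the matrices in $A_Q$
  have zero first row. The form $T_{A_Q}$ is computed by the $20-w$ terms
  in $Q$, and it vanishes on
  $H=\spn\{E_{11},E_{21},E_{31}\}\subseteq C$. The common kernel in $H$ of
  the third factors of these terms is $L=H\cap C_P$.
  Proposition~\ref{prop:two-row} and Lemma~\ref{lem:sub} therefore give
  \[
    19-w\le2\alpha+3\le\R(T_{A_Q})\le(20-w)-(3-\dim L).
  \]
  It follows that
  \[
    \dim L\ge2,\qquad \alpha=8-w/2,\qquad \beta\ge7-w/2\ge2.
  \]

  Now $B_QL=0$ by~\eqref{eq:disjoint}, and $B_Q\ne0$. Hence $L\ne H$, and
  $\dim L=2$. A change of basis $G_3$ that fixes $E_{11}$ makes
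  $L=\spn\{E_{11},E_{21}\}$. The matrices in $B_Q$ are then zero outside
  their third column. Thus $\beta\le3$, and $w$ is $8$ or $10$.

  The columns of the matrices in $A_Q$ span the plane of vectors with
  first coordinate zero. Otherwise they span a line, which forces
  $\alpha=3$ and $w=10$; then $A_Q$ is a block supported on at most ten
  indices, contrary to~\eqref{eq:block}. Since $C_PA_Q=0$, we conclude that
  $C_P\subseteq H$. Therefore
  \begin{equation}\label{eq:CP}
    C_P=L=\spn\{E_{11},E_{21}\}.
  \end{equation}

  \emph{Case $w=8$.} Here $\beta=3$, so
  $B_Q=\spn\{E_{13},E_{23},E_{33}\}$. The restriction of $T$ to
  $A\times B_Q\times C$ is nondegenerate on $A$, so its rank is at least
  nine. It is computed by the twelve terms in $Q$, and it vanishes on the
  six-dimensional space of matrices in $C$ with zero third row.
  By~\eqref{eq:CP} and Lemma~\ref{lem:sub}, its rank is at most
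  $12-(6-2)=8$, a contradiction.

  \emph{Case $w=10$.} Since $\beta\ge2$, some nonzero $Y\in B_Q$ has even
  weight. It has rank one, so its weight is at least $w=|Q|$ and its
  support is exactly $Q$. Lemma~\ref{lem:slice} applied to $Y$ gives
  $\dim C_P+\dim A_P\ge5$. Hence $\dim A_P\ge3$ by~\eqref{eq:CP}. But
  $A_PB_Q=0$, and the third columns of the matrices in $B_Q$ span at least
  two dimensions. Every matrix in $A_P$ therefore has rank at most one.
  So $A_P$ contains a block supported on at most ten indices, contrary
  to~\eqref{eq:block}.
\end{proof}

\subsection{Eight terms cannot support a pencil}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:twelve} and~\eqref{eq:block}, the support of
  every block has at least $18$ indices. Suppose that $Z\in C$ has rank
  $\rho\in\{1,2\}$ and weight $3\rho$, and choose $u\ne0$ with $Zu=0$. By
  Lemma~\ref{lem:slice}, the support of the block
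  $\{ux^{\T}:x\in\F_2^3\}\subseteq A$ avoids $\supp Z$, so it has at most
  $17$ indices. Hence no such matrix exists in $C$ or, by symmetry, in $A$
  or $B$.

  A nonzero matrix of weight at most six thus has rank one and weight
  greater than three. Its weight is odd because $w=12$, so it equals five.
  In other words, every nonzero matrix has weight at least five, and at
  least eight if the weight is even. By~\eqref{eq:pencil}, the support of
  every pencil has at least $(5+5+8)/2=9$ indices.

  Finally, take a rank-one matrix of weight $12$, say in $C$, and let $Q$
  consist of the other eight indices. Lemma~\ref{lem:slice} gives
  $\dim A_Q+\dim B_Q\ge3$. So $A_Q$ or $B_Q$ contains a pencil, whose
  support has at most eight indices. This contradiction
  refutes~\eqref{eq:decomp}.
\end{proof}

\section{The two-row bound supporting the proof}\label{sec:two-row}

\subsection{Deleting terms and columns}

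Drop the zero row of $X$ and the unused column of $Z$. Then
$S\subseteq\F_2^{2\times3}$, and $T_S$ is the form $\tr(XYZ)$ with
$X\in S$, $Y\in\F_2^{3\times3}$ and $Z\in\F_2^{3\times2}$. If $m$ first
factors of an $n$-term decomposition of $T_S$ vanish on a subspace $S'$,
then restricting to $S'$ gives the capacity inequality
\begin{equation}\label{eq:capacity}
  n\ge m+\R(T_{S'}).
\end{equation}

For each of the seven nonzero vectors $v\in\F_2^3$, call
\[
  D_v=\{X\in\F_2^{2\times3}:Xv=0\}
\]
a \emph{square}. A change of basis identifies it with $\F_2^{2\times2}$.
We have
\begin{equation}\label{eq:column}
  \R(T_S)\ge3+\R(T_{S\cap D_v})\qquad\text{if }S\not\subseteq D_v.
\end{equation}
Indeed, $T_S$ is then nondegenerate on
$K=\{vy^{\T}:y\in\F_2^3\}\subseteq B$, so Lemma~\ref{lem:sub} removes three
terms. Since $D_vK=0$, the substitution does not change the form for
$X\in S\cap D_v$.

\subsection{Nonsplit pencils need nine terms}

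Call a pencil of $2\times2$ matrices \emph{split} if it is spanned by
rank-one matrices. A pencil is thus nonsplit exactly when it contains at
least two invertible matrices. We apply these words to linear forms
through their coefficient matrices.

\begin{lemma}[nonsplit pencils]\label{lem:nonsplit}
  The following hold in a square.
  \begin{enumerate}
    \item The common kernel of a nonsplit pencil of forms is a nonsplit
      pencil.
    \item Every nonzero form lies in a nonsplit pencil that contains a
      rank-one form.
    \item If $S$ is a nonsplit pencil, then $\R(T_S)\ge9$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In suitable bases a split pencil is spanned by two matrix units, and its
  annihilator is spanned by the other two. So a pencil is split if and only
  if its annihilator is, which proves the first assertion. The second
  follows by a change of bases, since the nonsplit pencil
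  $\spn\{I,E_{12}\}$ contains matrices of both nonzero ranks.

  For the third, suppose first that all three nonzero elements $X$ of $S$
  are invertible. Each bilinear form $T(X,\cdot,\cdot)$ has rank six, so
  each $X$ has weight at least six in any decomposition of $T_S$. The
  count~\eqref{eq:pencil} gives at least nine terms.

  Otherwise we may take $S=\spn\{I,N\}$, with $N$ of rank one and $I+N$
  invertible. Then $\det(I+N)=1+\tr N$ shows that $\tr N=0$, and
  conjugation makes $N=E_{12}$. Writing $y_j$ for the rows of $Y$ and $z_i$
  for the columns of $Z$, we have
  \[
    T(\lambda I+\mu E_{12},Y,Z)=\lambda(y_1z_1+y_2z_2)+\mu\,y_2z_1.
  \]
  This form is nondegenerate on the space of the variables $y_1$, so
  substituting for $y_1$ removes three terms. The coefficient of $z_2$ is
  still $\lambda y_2$, so substituting for $z_2$ removes three more.
  Setting $\lambda=0$ now leaves $\mu\,y_2z_1$, which has rank three.
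\end{proof}

\subsection{Dimensions three to six}

\begin{proof}[Proof of Proposition~\ref{prop:two-row}]
  Fix a decomposition of $T_S$ with $n=\R(T_S)$ terms. Its first factors
  are nonzero forms on $S$, and they span $S^*$ because $T_S$ is
  nondegenerate on $S$.

  \emph{Dimension three: $n\ge9$.} If $S$ lies in no square, then $T_S$ is
  nondegenerate on $B$, and $n\ge9$. Otherwise $S$ is the kernel of a
  nonzero form on a square. By Lemma~\ref{lem:nonsplit} it contains a
  nonsplit pencil, and again $n\ge9$.

  \emph{Dimension four, $S$ a square: $n\ge11$.} Suppose that $n\le10$.
  By~\eqref{eq:capacity} and the previous case, $n=10$ and the first
  factors are distinct. Only nine forms have rank one, so some first factor
  is invertible. Either a second one is invertible, or all nine rank-one
  forms occur. In both cases two first factors span a nonsplit pencil,
  using the second part of Lemma~\ref{lem:nonsplit} in the latter case.
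  Restricting to their common kernel gives $n\ge2+9$, a contradiction.

  \emph{Dimension four, $S$ not a square: $n\ge12$.}
  Inequality~\eqref{eq:column} applies to every $v$, and each $S\cap D_v$
  has dimension two or three. If one has dimension three, then $n\ge3+9$.
  Otherwise all seven are pencils. Let $t$ of the fifteen nonzero matrices
  in $S$ have rank two. A matrix of rank two lies in one square and a
  matrix of rank one lies in three, so $t+3(15-t)=7\cdot3$ and $t=12$. One
  of the seven pencils therefore contains two matrices of rank two. It is
  nonsplit, and again $n\ge3+9$.

  \emph{Dimension five: $n\ge13$.} Two different squares span
  $\F_2^{2\times3}$, so $S$ contains at most one. Since the first factors
  span $S^*$, the kernel of one of them is not a square. Hence $n\ge1+12$.

  \emph{Dimension six: $n\ge15$.} Suppose that $n\le14$.
  By~\eqref{eq:capacity} and the previous case, $n=14$ and the first
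  factors are distinct. The kernel of a rank-one first factor
  $X\mapsto u^{\T}Xv$ would properly contain $D_v$, and
  \eqref{eq:capacity} and~\eqref{eq:column} would give $n\ge1+3+11$. So
  all first factors have rank two.

  Restricting a form to $D_v$ reduces the rows of its coefficient matrix
  modulo $v^{\T}$. A rank-two form keeps its rank exactly when $v^{\T}$ is
  outside its row space, which happens for four of the seven $v$. Thus, for
  some $v$, at least $14\cdot4/7=8$ first factors restrict to invertible
  forms on $D_v$. There are six invertible forms on $D_v$, and each has
  four extensions to $S$. So two of these eight distinct factors have the
  same restriction $\ell$, and a third has a restriction $\ell'\ne\ell$.

  Let $S'$ be the common kernel of these three factors. The pencil
  $\spn\{\ell,\ell'\}$ is nonsplit, so $S'\cap D_v$ is a nonsplit pencil.
  Since $\dim S'\ge3$, we have $S'\not\subseteq D_v$. Now
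  \eqref{eq:capacity} and~\eqref{eq:column} give $n\ge3+3+9$, a
  contradiction.
\end{proof}

\section{Verification and limitations}\label{sec:limits}

Every rank bound used above has been proved in the text. For comparison
only, the least entries of Wang's table~\cite{wang21} in dimensions three
to six are $9,11,14,15$, consistent with the values $9,11,13,15$ of
Proposition~\ref{prop:two-row}.

The argument depends on the field $\F_2$ through the parity of weights and
the counts in Section~\ref{sec:two-row}. It does not address the separate
result over $\F_3$ in~\cite{wang21}. Nor does it recover the stronger
computer-assisted bounds $22$ and $23$: with $21$ terms, the count in
Proposition~\ref{prop:twelve} no longer forces $\dim L\ge2$.

\begingroup\raggedright
\begin{thebibliography}{99}

\bibitem{as}
A.~Alder and V.~Strassen.
On the algorithmic complexity of associative algebras.
\emph{Theoret. Comput. Sci.} 15 (1981), 201--211.

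\bibitem{blaser}
M.~Bl\"aser.
On the complexity of the multiplication of matrices of small formats.
\emph{J. Complexity} 19 (2003), 43--60.

\bibitem{bd}
R.~W. Brockett and D.~Dobkin.
On the optimal evaluation of a set of bilinear forms.
\emph{Linear Algebra Appl.} 19 (1978), 207--235.

\bibitem{bshouty}
N.~H. Bshouty.
A lower bound for matrix multiplication.
\emph{SIAM J. Comput.} 18 (1989), 759--765.

\bibitem{bcs}
P.~B\"urgisser, M.~Clausen, and M.~A. Shokrollahi.
\emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{dambrosio}
D'Ambrosio.
Work determining the rank of $\mmt{2}{3}{4}$ over $\F_2$, 2026.
Cited as described in~\cite{wang21}.

\bibitem{hk}
J.~E. Hopcroft and L.~R. Kerr.
On minimizing the number of multiplications necessary for matrix
multiplication.
\emph{SIAM J. Appl. Math.} 20 (1971), 30--36.

\bibitem{kruskal}
J.~B. Kruskal.
Three-way arrays: rank and uniqueness of trilinear decompositions, with
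application to arithmetic complexity and statistics.
\emph{Linear Algebra Appl.} 18 (1977), 95--138.

\bibitem{laderman}
J.~D. Laderman.
A noncommutative algorithm for multiplying $3\times3$ matrices using $23$
multiplications.
\emph{Bull. Amer. Math. Soc.} 82 (1976), 126--128.

\bibitem{optimal}
\emph{Optimal $3\times3$ matrix multiplication over $\mathbb Z$}.
arXiv:2612.19539, 2026.

\bibitem{perminov}
A.~I. Perminov.
So many ways to multiply $3\times3$ matrices: a large dataset of rank-23
schemes. arXiv:2611.31155, 2026.

\bibitem{rr}
I.~Rudich and L.-M. Rousseau.
Lower bound of 22 for $3\times3$ matrix multiplication over the integers.
arXiv:2610.01639, 2026.

\bibitem{shpilka}
A.~Shpilka.
Lower bounds for matrix product.
\emph{SIAM J. Comput.} 32 (2003), 1185--1200.

\bibitem{tahir}
Tahir.
Public review draft on the lower bound $21$ over $\F_2$, 2026.
Cited as described in~\cite{wang21,yang}.

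\bibitem{tomar}
T.~S. Tomar.
The rank of $3\times3$ matrix multiplication over $\F_2$ is 23.
arXiv:2610.11823, 2026.

\bibitem{wang20}
C.~Wang.
Automated lower bounds for bilinear complexity over finite fields.
arXiv:2603.07280, 2026.

\bibitem{wang21}
C.~Wang.
A lower bound of 21 for $3\times3$ matrix multiplication over $\F_2$.
arXiv:2609.06725, 2026.

\bibitem{yang}
S.~Yang, R.~Zhao, J.~Wu, et al.
A structural proof of the lower bound 21 for $3\times3$ matrix
multiplication over $\F_2$. arXiv:2609.18722, 2026.

\end{thebibliography}
\endgroup

\end{document}
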